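\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem{Que}{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}{\mathsf{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\title{On the degree of the harmonic contravariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The harmonic contravariant gives a rational self-map of the space of plane curves of even degree~$n$. Pacini and Testa proved that its degree is~$15$ for $n=4$ and asked what happens for larger~$n$. We prove that the map is always generically finite, that the induced map on the moduli space has the same degree, and that this degree is $2^{(1/2+o(1))n^2}$.
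\end{abstract}

\noindent{\small\textbf{Mathematics Subject Classification (2020)} 14H50, 14E05, 14L24, 60B20.}

\medskip

\noindent{\small\textbf{Keywords.} Plane curves, contravariants, polar degree, smallest singular value.}

\section*{Introduction}

This paper is about a question of Pacini and Testa, which grew out of one of Dolgachev. We begin with the construction behind both questions, working over the complex numbers.

Binary forms of even degree~$n$ have a quadratic invariant. The lines on which a general ternary form of degree~$n$ restricts to a zero of this invariant make up a curve in the dual plane, again of degree~$n$. This defines a quadratic rational map
\[
H_n\colon \mathbb{P}^{M-1}\dashrightarrow\mathbb{P}^{M-1},\qquad M=\binom{n+2}{2}.
\]
It is compatible with changes of coordinates and induces a rational self-map $\overline H_n$ of the moduli space of plane curves of degree~$n$. The map $H_2$ is birational. The main theorem of~\cite{PT} says that $H_4$ is generically finite of degree~$15$, and the same holds for $\overline H_4$; see also~\cite{Do}. As far as we know, no other case of the following question has been treated.

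\begin{Que}[{\cite[Question~2]{PT}}]
Decide whether $H_n$ is generically finite for every even~$n$, and find the degrees of $H_n$ and~$\overline H_n$.
\end{Que}

Theorem~\ref{thm:finite} shows that $H_n$ is always generically finite and that the two degrees agree, a point also left open in~\cite{PT}. Our main result is Theorem~\ref{thm:main}:
\[
\deg H_n=\deg\overline H_n=2^{(1-o(1))M}=2^{(1/2+o(1))n^2}.
\]
Thus the exponent in the B\'ezout bound $\deg H_n\le 2^{M-1}$ is asymptotically correct. We do not determine the exact degree, or the monodromy group, for any $n\ge6$.

The difficulty comes from the base locus. It contains all curves having a line as a component of multiplicity greater than $n/2$, so its dimension is at least $(1/4+o(1))M$. Rather than describe it, we express the degree as an integral of the Jacobian and estimate the integral. We are guided by the idea that an invariant cubic tensor on a large irreducible representation resembles a random tensor. For $SU_2$, this idea appears in physics~\cite{AR,BLM}.

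In Section~\ref{sec:pre} we prove generic finiteness by differentiating at a power of a conic, as Ciliberto and Ottaviani do for the Hessian map~\cite{CO}. We then establish the spectral identities on which the rest of the paper depends. In Section~\ref{sec:measure} we build a probability measure of large entropy on the graph of the map, by annealing a diffusion (compare~\cite{GTC}). To pass from the graph to the degree, we must know that the differential is rarely close to singular. This is proved in Section~\ref{sec:sing}, using information theory and an argument modelled on hypergraph containers~\cite{BMS,ST}. Section~\ref{sec:degree} contains the proof of the main theorem. A covering estimate is postponed to the Appendix.

\section{Generic finiteness and basic identities}\label{sec:pre}

Let $n$ be even and positive, and let $V=\mathbb{C}[x,y,z]_n$, of dimension~$M$. We recall from \cite[Section~1]{PT} that $H_n(q)=J_n(q,q)$, where
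\[
J_n(q_1,q_2)(\mathbf u)=q_1(\partial\times\mathbf u)\,q_2 ,
\]
$\partial=(\partial_x,\partial_y,\partial_z)$ and $\mathbf u$ is the vector of dual coordinates. The polar pairing of $J_n(q_1,q_2)$ with $q_3$ is an $SL_3$-invariant trilinear form $t_n(q_1,q_2,q_3)$, which is symmetric by \cite[Theorem~1.1]{PT}. Its value on three monomials is an integer, and is zero unless their product is $(xyz)^n$.

\begin{Thm}\label{thm:finite}
For every even $n\ge2$, the maps $H_n$ and $\overline H_n$ are generically finite of the same degree.
\end{Thm}

\begin{proof}
Let $Q=x^2+y^2+z^2$. For a real unit vector $\mathbf u$, the operator $Q(\partial\times\mathbf u)$ is the Laplacian of the plane $\mathbf u^\perp$. Hence $J_n(Q^{n/2},q)(\mathbf u)$ is a fixed non-zero multiple of the mean of $q$ over the unit circle of $\mathbf u^\perp$. By Funk's formula, this averaging multiplies spherical harmonics of degree $2j$ by $(-1/4)^j\binom{2j}{j}\ne0$. Only harmonics of even degree occur in~$V$. So the differential $2J_n(Q^{n/2},-)$ is invertible, and $H_n$ is generically finite.

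For $n=2$ both degrees are~$1$. Let $n\ge4$ and let $D$ be a general curve in the target. By equivariance, every $PGL_3$-orbit mapping to the orbit of $D$ meets $H_n^{-1}(D)$. It does so only once: if $H_n(C)=H_n(\gamma C)=D$, then $\gamma$ stabilizes $D$, and so $\gamma=1$.
\end{proof}

From now on $n$ is large, asymptotic notation refers to $n\to\infty$, and
\[
\eps=1/\log M .
\]
We identify $V$ with $\mathbb{C}^M$ through the basis $x^ay^bz^c/\sqrt{a!\,b!\,c!}$, so that $SU_3$ acts unitarily. We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace and Hilbert--Schmidt norms; distances in $\End V$ refer to the last one. Projections are orthogonal, and \emph{positive} means positive semidefinite. A \emph{Gaussian vector} has density $\pi^{-M}e^{-|q|^2}$.

By Schur's Lemma, a real multiple $T=(T_{ijk})$ of $t_n$ satisfies $\sum_{j,k}T_{ijk}T_{i'jk}=\delta_{ii'}$. Let $X_q=\sum q_iX_i$ be the symmetric matrix of $T(q,-,-)$. Then
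\[
X_ab=X_ba,\qquad \|X_q\|_2=|q|,\qquad \textstyle\sum_i X_i^2=1 .
\]
Up to a linear isomorphism of the target, $H_n$ is induced by
\[
h\colon V\to V,\qquad h(q)=\tfrac12X_qq,
\]
whose differential at $q$ is $X_q$. For $A,B,C\in\End V$ set
\[
w(A,B,C)=\langle T,(A\otimes B\otimes C)T\rangle .
\]
This trilinear form is symmetric, invariant under conjugation by $SU_3$, and non-negative on positive operators. It satisfies
\[
w(A,1,1)=\tr A,\qquad w(aa^*,B,C)=\tr(BX_a^*C^\tp X_a).
\]
In particular $w(aa^*,S,K)=\|K^\tp X_aS\|_2^2$ for projections $S,K$. Define $A*B$ by $\tr((A*B)C)=w(A,B,C)$, and put $\Phi(A)=A*1$. If $\iota\colon V\to V\otimes V$ is the isometry with matrix $T$, then
\begin{equation}\label{eq:iota}
A*B=\iota^*(A^\tp\otimes B^\tp)\iota .
\end{equation}
Thus $A*B$ is a positive contraction whenever $A$ and $B$ are.

The $SU_3$-module $\End V$ is the sum of irreducible modules $E_0,\dots,E_n$, with $\dim E_j=(j+1)^3$. Here $E_0$ consists of the scalars and $E_1$ is the image of $\mathfrak{sl}_3$.

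\begin{Prop}\label{prop:spec}
\begin{enumerate}
\item The map $\Phi$ acts on $E_j$ as multiplication by $(-1)^j/(j+1)$.
\item Let $\|C\|\le1$. Then $\|A*C\|_2\le\|A\|_2$ for all $A$, and for orthonormal $B_1,\dots,B_k\in\End V$ we have $\sum_\alpha\|B_\alpha*C\|_2^2\le\sqrt{2k\log M}$.
\end{enumerate}
\end{Prop}

\begin{proof}
(i) For a unit linear form $l$, let $\pi_l$ be the projection onto $\mathbb{C}l^n$. The positive operator $\Phi(\pi_x)$ has trace~$1$, kills the multiples of $x$ and commutes with the group $SU_2$ acting on $y,z$. It is therefore the average of $\pi_l$ over $l\perp x$. So the equivariant map $f\mapsto\int f(l)\pi_l\,dl$, from functions on $\mathbb{P}^2$ to $\End V$, intertwines $\Phi$ with averaging over orthogonal points. This map is onto, because the $\pi_l$ span $\End V$. The zonal function of the summand of $L^2(\mathbb{P}^2)$ isomorphic to $E_j$ is the Jacobi polynomial $P_j^{(1,0)}(2|\langle l,x\rangle|^2-1)$. The eigenvalue is thus $P_j^{(1,0)}(-1)/P_j^{(1,0)}(1)=(-1)^j/(j+1)$.

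(ii) By Cauchy--Schwarz, $|w(A,B,C)|\le\|A\|_2\|B\|_2$. The bilinear form $w(-,-,C)$ has matrix $W=\sum C_{ij}X_i\otimes X_j$. With $\Omega_{abcd}=\tr(X_aX_bX_cX_d)$, we find
\[
\tr\big((W^*W)^2\big)=\langle\Omega,(\bar C\otimes C\otimes\bar C\otimes C)\Omega\rangle\le|\Omega|^2 .
\]
Equality holds for $C=1$, so (i) gives $|\Omega|^2=\sum_{j\le n}1/(j+1)\le2\log M$. Now apply Cauchy--Schwarz to the $k$ largest eigenvalues of $W^*W$.
\end{proof}

We deduce analogues of the expander mixing lemma and of Hoffman's bound.

\begin{Cor}\label{cor:mix}
Let $A,B$ be positive contractions with traces $aM$ and $bM$.
\begin{enumerate}
\item We have $w(A,B,1)\le\frac14\|A\|_2\|B\|_2+14abM$.
\item Suppose that, along a sequence of values of $n$, the numbers $a,b$ converge and $w(A,B,1)=o(M)$. Then the limits satisfy $3ab+a+b\le1$. If $A=B$, then the limit of $a$ is strictly less than $1/3$.
\end{enumerate}
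\end{Cor}

\begin{proof}
Let $A_j$ be the component of $A$ in $E_j$. An orthonormal basis $(C_\alpha)$ of $E_j$ satisfies $\sum C_\alpha^*C_\alpha=(j+1)^3/M$, by Schur's Lemma. So unit elements of $E_j$ have operator norm at most $\sqrt{(j+1)^3/M}$, and $\|A_j\|_2^2\le(j+1)^3a^2M$. Using this for $j\le2$, and the bound $1/4$ for the other eigenvalues of $\Phi$, we get~(i).

Since $\|A-a\|_2^2=a(1-a)M-\tr(A-A^2)$, we also have
\[
w(A,B,1)\ge M\Big(ab-\tfrac12\sqrt{a(1-a)b(1-b)}\Big).
\]
In the situation of (ii), this gives $4ab\le(1-a)(1-b)$ in the limit, which is the first claim. For $A=B$ we have, more precisely,
\[
w(A,A,1)\ge\tfrac12a(3a-1)M+\tfrac12\tr(A-A^2)+\tfrac14\|A-a-A_1\|_2^2 .
\]
If $a\to1/3$, then $a+A_1$ is within $o(\sqrt M)$ of a projection. After conjugation by $SU_3$, the operator $a+A_1$ is diagonal, and its entries are the values of an affine function at the points $(i,j,k)/n$ of the standard triangle. A limit of these functions is affine, has mean $1/3$ and takes values in $\{0,1\}$. This is impossible.
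\end{proof}

For $\eta>0$ and projections $S,K$, put $Y=K^\tp X_qS$ and
\[
\rho_\eta^{S,K}(q)=\eta S(\eta+Y^*Y)^{-1},\qquad \rho_\eta=\rho_\eta^{1,1}.
\]
This positive contraction is a smoothed projection onto the kernel of $Y$ in the image of~$S$. Part~(iii) below is an estimate of Wegner type.

\begin{Lem}\label{lem:rho}
\begin{enumerate}
\item The map $\rho_\eta^{S,K}\colon V\to\End V$ is $\eta^{-1/2}$-Lipschitz.
\item For $a\in V$ we have $\partial_a\bar\partial_a\log\det(\eta+Y^*Y)=\eta^{-1}w(aa^*,\rho_\eta^{S,K},\rho_\eta^{K,S})\ge0$.
\item If $q=q_0+\sqrt s\,g$ with $q_0$ fixed and $g$ Gaussian, then $\E\,w(\rho_\eta^{S,K},\rho_\eta^{K,S},1)\le\eta M/s$.
\end{enumerate}
\end{Lem}

\begin{proof}
For (i), differentiate the resolvent and use $\|Y(\eta+Y^*Y)^{-1}\|\le1/(2\sqrt\eta)$. With $Y_a=K^\tp X_aS$, the derivative in (ii) is $\eta\tr((\eta+Y^*Y)^{-1}Y_a^*(\eta+YY^*)^{-1}Y_a)$, which is the stated expression. For (iii), let $f(s)=\E\log\det(\eta+Y^*Y)$. Circle means of subharmonic functions are convex in the logarithm of the radius, so $f$ is convex in $\log s$. As $f(s)-M\log s$ is bounded above for $s\to\infty$, we get $sf'(s)\le M$. By the heat equation and (ii), the expectation in (iii) equals $\eta f'(s)$.
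\end{proof}

\section{A measure on the graph}\label{sec:measure}

Fix a real number $t\ge4$. We call a probability measure on $V$, given for each large $n$, \emph{concentrated} if it is $SU_3$-invariant and satisfies a Poincar\'e inequality $\Var f\le c\,\E|\nabla f|^2$ with $c$ depending only on~$t$.

\begin{Lem}\label{lem:factor}
For a concentrated measure, put $\kappa_\eta=\E\tr\rho_\eta/M$. Then $\E\,w(\rho_\eta,\rho_\eta,1)$ and $\E\,w(\rho_\eta,\rho_\eta,\rho_\eta)$ differ from $\kappa_\eta^2M$ and $\kappa_\eta^3M$, respectively, by $O_t(\eta^{-1/2}M^{4/5})$.
\end{Lem}

\begin{proof}
Write $\rho=\rho_\eta$. By equivariance, $\E\rho$ is the scalar $\kappa_\eta$. The differential of $\rho$ has norm at most $\eta^{-1/2}$, and its image is spanned by at most $2M$ orthonormal Hermitian matrices. Let $\Omega$ be $\rho*1$ or $\rho*\rho$. The Poincar\'e inequality and Proposition~\ref{prop:spec}(ii) give $\E\|\Omega-\E\Omega\|_2^2=O_t(\eta^{-1}\sqrt{M\log M})$. Hence
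\[
\E\tr(\rho\Omega)=\kappa_\eta\,\E\tr\Omega+O_t(\eta^{-1/2}M^{4/5}).
\]
We conclude since $\tr(\rho*1)=\tr\rho$ and $\tr(\rho*\rho)=w(\rho,\rho,1)$.
\end{proof}

The graph of $h$ induces on $V$ the complete K\"ahler metric $G=1+X_q^*X_q=\rho_1^{-1}$. Set
\[
F=\log\det G,\qquad\varphi=|q|^2+|h|^2,\qquad\psi=|q|^2+2|h|^2 .
\]
Thus $\varphi$ is a potential for $G$, and $e^Fdq$ is its volume form.

\begin{Prop}\label{prop:measure}
For large $n$ there is a concentrated measure $\mu$, with density $p$, such that
\[
\E(F-\log p)\ge M\log(\pi et)-\frac Mt,\qquad \E\psi\le(t+1)M,\qquad \E\tr\rho_1\le2t^{-1/3}M .
\]
\end{Prop}

\begin{proof}
For $s>0$, let $\nu_s$ be the probability measure proportional to $e^{F-\psi/s}dq$. Let $\xi=\sum q_i\partial_i$. Since $\psi=\xi\varphi$, the $(1,0)$-gradient of $\psi$ is the holomorphic field $\xi$. So $\nu_s$ is reversible for the operator
\[
L_sf=\textstyle\sum G^{i\bar j}\partial_i\bar\partial_jf-s^{-1}\operatorname{Re}\xi f ,
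\]
whose carr\'e du champ is $\Gamma(f)=\sum G^{i\bar j}\partial_if\bar\partial_jf$. Using Lemma~\ref{lem:rho}(ii) and $\partial_aF=\tr(\rho_1X_q^*X_a)$, we compute
\begin{align*}
L_s\varphi&=M-\psi/s,&\Gamma(\varphi)&\le\psi,\\
L_sF&=w(\rho_1,\rho_1,\rho_1)-\tr(1-\rho_1)/s,&\Gamma(F)&\le M .
\end{align*}
For a probability measure $\mu=f\nu_s$ with $f$ smooth and bounded, put $\Ent_s(\mu)=\int f\log f\,d\nu_s$ and $I_s(\mu)=\int\Gamma(f)/f\,d\nu_s$. Integration by parts gives $|\E_\mu L_s\chi|^2\le I_s(\mu)\,\E_\mu\Gamma(\chi)$ for $\chi\in\{\varphi,F\}$. Hence, if $s\le t$ and $I_s(\mu)\le\delta^2M$ with $\delta\le1$, then
\begin{equation}\label{eq:ward}
\E_\mu\psi=sM(1+O_t(\delta)),\qquad \E_\mu w(\rho_1,\rho_1,\rho_1)\le(1/s+\delta)M .
\end{equation}
In particular $\E_{\nu_s}\psi=sM$, so $s^{-M}\int e^{F-\psi/s}dq$ does not depend on~$s$. Letting $s\to0$, we obtain an instance of the Duistermaat--Heckman formula:
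\begin{equation}\label{eq:DH}
\nu_s=(\pi s)^{-M}e^{F-\psi/s}dq .
\end{equation}

Next we bound the curvature. The Ricci tensor of $G$ is $-2$ times the Levi form of $F$, so it is at least $-2G$ by Lemma~\ref{lem:rho}(ii). As the gradient of $\psi$ is holomorphic, the Riemannian Hessian of $\psi$ is twice its Levi form, so it is at least $2G$. The Bakry--\'Emery tensor of $\nu_s$ is therefore at least $(2/s-2)G$. We use two standard consequences \cite[Chapters~3 and~4]{BGL}. First, $\nu_{1/2}$ satisfies $\Var f\le c\,\E\Gamma(f)$ with an absolute constant~$c$. Second, the Markov semigroup $P_u=e^{uL_s}$ satisfies
\[
\Gamma(P_uf)\le c'P_u\Gamma(f),\qquad P_u(f^2)-(P_uf)^2\le c'P_u\Gamma(f),
\]
where $c'$ depends only on an upper bound for~$u$. So if a measure satisfies $\Var f\le c\,\E\Gamma(f)$, its image under $P_u$ satisfies the same inequality with constant $(c+1)c'$.

Choose a small $\delta>0$, depending only on $t$, such that $t$ occurs in the sequence $s_k=(1+\delta)^k/2$. Starting from $\mu_0=\nu_{1/2}$, and as long as $s_k\le t$, we construct measures $\mu_k$ of bounded density with respect to $\nu_{s_k}$ such that
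\[
I_{s_k}(\mu_k)\le\delta^2M,\qquad\Ent_{s_k}(\mu_k)=O_t(k\delta^2M).
\]
Given $\mu_k$, Equations~\eqref{eq:ward} and~\eqref{eq:DH} show that
\[
\Ent_{s_{k+1}}(\mu_k)-\Ent_{s_k}(\mu_k)=M\log(1+\delta)-\frac{\delta}{1+\delta}\,\frac{\E_{\mu_k}\psi}{s_k}=O_t(\delta^2M).
\]
As $k=O_t(1/\delta)$, we have $\Ent_{s_{k+1}}(\mu_k)\le M$ if $\delta$ is small. Now evolve $\mu_k$ by the semigroup of $L_{s_{k+1}}$. The density stays bounded, and the non-negative quantity $\Ent_{s_{k+1}}$ decreases at rate $I_{s_{k+1}}$. At some time $u\le\delta^{-2}$ we therefore have $I_{s_{k+1}}\le\delta^2M$. Let $\mu_{k+1}$ be the measure at that time.

Let $\mu$ be the measure reached when $s_k=t$. Every step is $SU_3$-equivariant, the number and duration of the steps are bounded in terms of $t$, and $\Gamma(f)\le|\nabla f|^2$. Hence $\mu$ is concentrated. By~\eqref{eq:DH},
\[
\E(F-\log p)=M\log(\pi t)+\E\psi/t-\Ent_t(\mu),
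\]
and $\Ent_t(\mu)=O_t(\delta M)$. For small $\delta$, the first two assertions follow from~\eqref{eq:ward}. Finally, \eqref{eq:ward} and Lemma~\ref{lem:factor} give $\kappa_1^3\le1/t+\delta+o(1)$, which implies the third.
\end{proof}

\section{The smallest singular value of the differential}\label{sec:sing}

For $q\in V$, a positive operator $S$ and a projection $R$, put $K=1-R$ and
\[
e_q(S,R)=\tr(SR)+w(S,K,K)+w(qq^*,S,K).
\]
We say that $q$ is \emph{good} if, for all projections $S$ and $R$,
\begin{equation}\label{eq:good}
\tr S\le(1-\eps)\tr R+\eps^{-1}e_q(S,R).
\end{equation}
By linearity, \eqref{eq:good} then holds for all positive contractions~$S$.

The definition is suggested by the Gordan--Noether theory of vanishing Hessians. If $X_q$ were always singular, a kernel vector $v(q)$ would sweep out a variety, and the projections $S$ onto its tangent space and $K$ onto $\ker X_v$ would violate~\eqref{eq:good}. We first show that most forms are good, and then make this reasoning quantitative.

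\begin{Prop}\label{prop:good}
Fix $s,c>0$ and let $g$ be Gaussian. Then $q=q_0+\sqrt s\,g$ is good with probability $1-o(1)$, uniformly for $|q_0|^2\le cM$.
\end{Prop}

\begin{proof}
By Lemma~\ref{lem:cover}, there is a set $\mathcal N$ of $e^{O(\eps M)}$ positive contractions such that $A*B$ is within $O(\eps\sqrt M)$ of $\mathcal N$ for all positive contractions $A,B$. Let $\mathcal Q$ be the set of spectral projections of elements of $\mathcal N$ for intervals $[0,\lambda]$. It also has $e^{O(\eps M)}$ elements.

Put $\eta=1/\log\log M$. Call $q$ \emph{typical} if $|g|^2\le2M$ and, for all $Q,Q'\in\mathcal Q$, the number $\tr\rho_\eta^{Q,Q'}(q)$ is within $\eta M$ of its mean. These traces are $\sqrt{M/\eta}$-Lipschitz in $q$, and $\eps=o(\eta^3)$. By Gaussian concentration and a union bound, $q$ is typical with probability $1-o(1)$. It is now enough to reach a contradiction assuming that, for infinitely many $n$, some typical $q$ and projections $S,R$ violate~\eqref{eq:good}. In that case
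\[
e_q(S,R)<\eps\tr S,\qquad(1-\eps)\tr R<\tr S,
\]
and so $\tr S+\tr K\ge M-o(M)$.

\emph{Step 1: $S$ is large.} We have $\tr R\le2\tr S$ and $1\otimes1\le K\otimes K+R\otimes1+1\otimes R$. Corollary~\ref{cor:mix}(i) gives
\[
\tr S\le w(S,K,K)+2w(S,R,1)\le\Big(\eps+\frac1{\sqrt2}+\frac{56\tr S}M\Big)\tr S .
\]
Hence $\tr S\ge M/250$.

\emph{Step 2: replacing $S$ and $K$ by elements of $\mathcal Q$.} Suppose that $w(P,A,B)\le\beta M$, where $P$ is a projection, $A,B$ are positive contractions and $\beta\ge\eps$. Choose $\Omega\in\mathcal N$ close to $A*B$, and let $Q\in\mathcal Q$ be its spectral projection for $[0,\sqrt\beta]$. Then $\tr(P\Omega)=O(\beta M)$ and $\tr(Q\Omega)\le\sqrt\beta M$, whence
\[
\tr(P(1-Q))=O(\sqrt\beta M),\qquad w(Q,A,B)=O(\sqrt\beta M).
\]
Apply this in turn to the three arguments of $w(S,K,K)$. We obtain $Q_1,Q_2,Q_3\in\mathcal Q$ with $w(Q_1,Q_2,Q_3)=o(M)$ and
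\begin{equation}\label{eq:contain}
\|(1-Q_i)S\|_2+\|(1-Q_j)K\|_2=O(\eps^{1/16}\sqrt M)
\end{equation}
for $i\in\{1,2,3\}$ and $j\in\{2,3\}$. For $i\ne1$ we used here that $\|RS\|_2^2\le\eps M$. Passing to a subsequence, assume that $\tr(1-Q_i)/M$ tends to a limit $p_i$. Since $w(1,1,1)\le w(Q_1,Q_2,Q_3)+\sum\tr(1-Q_i)$, we have
\begin{equation}\label{eq:sum}
p_1+p_2+p_3\ge1 .
\end{equation}
Moreover $p_1<1$, by Step~1 and~\eqref{eq:contain}.

\emph{Step 3: the kernels.} Fix $i,j$ as in~\eqref{eq:contain}. Let $S'\le Q_i$ and $K'\le Q_j$ be the spectral projections of $Q_iSQ_i$ and $Q_jKQ_j$ for $[1/2,1]$. They are nearest projections to these two operators, so they lie within $O(\eps^{1/16}\sqrt M)$ of $S$ and $K$. As $\|K^\tp X_qS\|_2^2\le\eps M$ and $\|X_q\|_2^2=O(M)$, we get $\|K'^\tp X_qS'\|_1=O(\eps^{1/16}M)$. The matrix $Q_j^\tp X_qQ_i$ differs from $K'^\tp X_qS'$ by a matrix of rank at most $\tr(Q_i-S')+\tr(Q_j-K')$. Since $\sigma^2/(\eta+\sigma^2)\le\min(1,\sigma/\sqrt\eta)$, its singular values $\sigma$ satisfy
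\[
\sum\frac{\sigma^2}{\eta+\sigma^2}\le\tr Q_i+\tr Q_j-M+o(M).
\]
In other words,
\[
\tr\rho_\eta^{Q_i,Q_j}\ge(p_j-o(1))M,\qquad\tr\rho_\eta^{Q_j,Q_i}\ge(p_i-o(1))M .
\]
These inequalities hold at $q$, and hence at every typical point. By Lemma~\ref{lem:rho}(iii), some typical point satisfies $w(\rho_\eta^{Q_i,Q_j},\rho_\eta^{Q_j,Q_i},1)\le2\eta M/s=o(M)$. Corollary~\ref{cor:mix}(ii), applied along a further subsequence with $i=j$ and with $i=1$, yields
\[
p_j<1/3,\qquad 3p_1p_j+p_1+p_j\le1\qquad(j=2,3).
\]
Let $p_*=\max(p_2,p_3)$. By~\eqref{eq:sum} we have $p_1\ge1-2p_*$, so the last inequality gives $p_*(2-6p_*)\le0$. Hence $p_*=0$ and $p_1=1$, contradicting Step~2.
\end{proof}

We quote two results for the next proof. The first is \cite[Theorem~1.5]{Tr}. If $W_\alpha$ are complex symmetric $k\times k$ matrices with $\sum W_\alpha^*W_\alpha\le\sigma^2$, and $g_\alpha$ are independent standard complex Gaussians, then
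\begin{equation}\label{eq:tropp}
\Prob\big(\|\textstyle\sum g_\alpha W_\alpha\|\ge\lambda\big)\le2k\,e^{-\lambda^2/(2\sigma^2)} .
\end{equation}
For the second, let a bounded real random vector $v$ be observed as $\sqrt\lambda\,v$ plus independent standard real Gaussian noise. Let $I$ be the mutual information between $v$ and the observation, and let $C$ be the conditional covariance of $v$ given the observation. By \cite[Theorem~2]{GSV} and \cite[Theorem~2]{PP},
\begin{equation}\label{eq:mmse}
\frac{dI}{d\lambda}=\frac12\E\tr C,\qquad\frac d{d\lambda}\E\tr C=-\E\tr C^2 .
\end{equation}

\begin{Prop}\label{prop:least}
Let $n$ be large and $\tau=\exp(-\log^9M)$. Let $q_1$ be good with $|q_1|\le M$, and let $q=q_1+M^{-6}g$ with $g$ Gaussian. With probability at least $1-2/M$, all singular values of $X_q$ exceed~$\tau$.
\end{Prop}

\begin{proof}
Suppose not. Choose measurably a unit vector $v=v(q)$ minimizing $|X_qv|$. If $|X_qv|\le\tau$, then $\rho_{\tau^2}\ge vv^*/2$, and so $|X_vv|^2\le4w(\rho_{\tau^2},\rho_{\tau^2},1)$. By Lemma~\ref{lem:rho}(iii), the right side has mean at most $4\tau^2M^{13}$. Hence the event
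\[
|X_qv|\le\tau,\qquad|X_vv|\le\sqrt\tau,\qquad|g|\le M
\]
has probability at least $1/M$. For the rest of the proof we condition on this event.

Let $\zeta$ be a Gaussian vector independent of $q$. For $u\le2\log^8M$ put
\[
f=e^{u/2}v+\zeta .
\]
Let $I(u)$ be the mutual information between $q$ and $f$, which equals that between $v$ and~$f$. We estimate it in two ways. Let $\sigma_1,\dots,\sigma_M$ be the singular values of $X_v$, so that $\sum\sigma_i^2=1$, and set
\[
\Lambda(u)=\E\sum_i\log^+(e^u\sigma_i^2),\qquad\ell=14\log M .
\]
For $u\ge0$ we have $u-\log M\le\Lambda(u)\le Mu$.

\emph{Step 1: a lower bound.} Let $\gamma$ be the law of $q$ before conditioning. The relative entropy of the conditioned law with respect to $\gamma$ is at most $\log M$. So the relative entropy of the law of $q$ given $f$, with respect to $\gamma$, has mean at most $I(u)+\log M$. For fixed $f$, a Gaussian integral gives
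\[
\int\exp(-M^{-2}|X_fq|^2)\,d\gamma(q)\le\det(1+e^{-\ell}X_f^*X_f)^{-1}.
\]
By the variational formula for relative entropy,
\[
I(u)+\log M\ge\E\log\det(1+e^{-\ell}X_f^*X_f)-M^{-2}\E|X_fq|^2 .
\]
Now $\E|X_fq|^2=\E|X_qf|^2\le e^u\tau^2+\E|q|^2\le2M^2$. Also, the logarithm of the determinant is plurisubharmonic in $f$, so its average over $\zeta$ is at least its value at $\zeta=0$. Therefore
\begin{equation}\label{eq:lower}
I(u)\ge\Lambda(u-\ell)-2\log M .
\end{equation}

\emph{Step 2: the conditional covariance.} Let $\Sigma$ be the Hermitian covariance matrix of $\zeta$ given~$f$. Let $R$ be the spectral projection of $X_f^*X_f$ for $(M^6,\infty)$, and let $K=1-R$. As $X_f$ is symmetric, we have $K^\tp X_fR=0$ and $\|K^\tp X_f\|\le M^3$. Let $r_\pm$ be the number of indices $i$ with $e^{u\pm\ell}\sigma_i^2>1$. We claim that
\begin{equation}\label{eq:claim}
\begin{aligned}
\E\tr R&\le\E r_++O(M^{-1}),\\
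\E\,e_{q_1}(\Sigma,R)&\le4\log^2M\cdot\E(r_+-r_-)+O(M^{-1}).
\end{aligned}
\end{equation}
The three terms of $e_{q_1}(\Sigma,R)$ are the conditional variances, given $f$, of $R\zeta$, of $K^\tp X_\zeta K$ and of $K^\tp X_{q_1}\zeta$. For the first and the third, we use the identities
\begin{align*}
X_f\zeta-\tfrac12X_ff&=\tfrac12X_\zeta\zeta-\tfrac12e^uX_vv,\\
K^\tp X_{q_1}\zeta-K^\tp X_fq_1&=K^\tp\big(M^{-6}X_fg-M^{-6}X_g\zeta-e^{u/2}X_qv\big).
\end{align*}
The right sides have mean squares $O(M^2)$ and $O(M^{-4})$, and the terms subtracted on the left are functions of~$f$. Since $|Ra|\le M^{-3}|X_fa|$ for all $a\in V$, both variances have mean $O(M^{-4})$.

For the second term, we may assume that $\|X_\zeta\|\le\log M$. Indeed, by~\eqref{eq:tropp} this fails with probability smaller than any power of $M$, so the failure contributes $O(M^{-1})$ to the expectations in~\eqref{eq:claim}. The matrix $Z=e^{u/2}X_v=X_f-X_\zeta$ has $r_\pm$ singular values above $M^{\mp7}$. Hence $r_-\le\tr R\le r_+$, which proves the first line of~\eqref{eq:claim}.

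Write the bilinear form $Z$ in blocks with respect to $R$ and $K$. The block $Z_{RR}$ has an inverse of norm at most $2M^{-3}$, and the off-diagonal blocks have norm at most $\log M$. Block elimination, which changes singular values by a factor at most~$4$, turns $Z$ into the direct sum of $Z_{RR}$ and its Schur complement. So the Schur complement has at most $r_+-r_-$ singular values above $4M^{-7}$. It differs from $Z_{KK}$ by at most $2M^{-3}\log^2M$ in operator norm. Thus $Z_{KK}$ has at most $r_+-r_-$ singular values above $M^{-2}$.

Now let $(v',\zeta')$ be a conditionally independent copy of $(v,\zeta)$ given $f$; again we may assume that $\|X_{\zeta'}\|\le\log M$. The matrix $K^\tp X_{\zeta-\zeta'}K=Z'_{KK}-Z_{KK}$ has operator norm at most $2\log M$, and at most $(r_+-r_-)+(r'_+-r'_-)$ singular values above $2M^{-2}$. Therefore
\[
\E\,w(\Sigma,K,K)=\tfrac12\E\|K^\tp X_{\zeta-\zeta'}K\|_2^2\le4\log^2M\cdot\E(r_+-r_-)+O(M^{-1}),
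\]
and \eqref{eq:claim} follows.

\emph{Step 3: an upper bound.} Apply~\eqref{eq:mmse} with $\lambda=2e^u$. We have $\tr\Sigma=e^u\tr C$ and $\tr\Sigma^2\le2e^{2u}\tr C^2$, so
\[
I'=\E\tr\Sigma\ge0,\qquad I'+I''\le\E\tr(2\Sigma-\Sigma^2).
\]
Also $I'(u)\le e^u$, so $I(0)$ and $I'(0)$ are at most~$1$. The positive contraction $S=\min(2\Sigma,1)$ lies between $2\Sigma-\Sigma^2$ and $2\Sigma$. Since $q_1$ is good,
\[
\tr(2\Sigma-\Sigma^2)\le(1-\eps)\tr R+2\eps^{-1}e_{q_1}(\Sigma,R).
\]
Let $\log^8M\le U\le2\log^8M$ and write $\Lambda_\pm=\Lambda(U\pm\ell)$. Then $\int_0^U\E r_+\,du\le\Lambda_+$ and $\int_0^U\E r_-\,du=\Lambda_-$. Integrating over $[0,U]$ and using \eqref{eq:lower} and~\eqref{eq:claim}, we find
\[
\Lambda_--2\log M\le I(U)\le(1-\eps)\Lambda_++8\log^3M\cdot(\Lambda_+-\Lambda_-)+3 .
\]
As $\Lambda_-\ge U-15\log M$, this implies
\[
\Lambda(U+\ell)\ge(1+\eps^4/10)\,\Lambda(U-\ell).
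\]
We iterate this inequality about $(\log^7M)/28$ times, as $U$ runs through its range in steps of~$2\ell$. It follows that $\Lambda(3\log^8M)\ge\exp(c\log^3M)$ for an absolute constant $c>0$. This contradicts $\Lambda(u)\le Mu$.
\end{proof}

\section{The growth of the degree}\label{sec:degree}

\begin{Thm}\label{thm:main}
Let $d_n=\deg H_n=\deg\overline H_n$. As $n$ tends to infinity through even integers,
\[
\log_2d_n=(1-o(1))\binom{n+2}2 .
\]
\end{Thm}

\begin{proof}
B\'ezout's Theorem gives $d_n\le2^{M-1}$. For the lower bound, fix $t\ge4$. Let $q_0$ have the law $\mu$ of Proposition~\ref{prop:measure}, let $g,g'$ be Gaussian, all three independent, and put
\[
q=q_0+t^{-1/2}g+M^{-6}g' .
\]
We have added Gaussian noise of variance $s=1/t+M^{-12}$, so the law of $q$ is again concentrated. Let $p$ now denote its density.

The noise does not decrease the entropy $-\E\log p$. It does not decrease $\E F$ either, since $F$ is plurisubharmonic. Moreover
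\[
\E|h(q)|^2=\E|h(q_0)|^2+s\,\E|q_0|^2+s^2M/2\le(t/2+1)M .
\]
Therefore the function
\[
\Theta=F-\log p-\frac2t|h|^2-M\log\frac{\pi t}2
\]
satisfies $\E\Theta\ge M(\log2-3/t)$. Put
\[
D=F-\log|\det X_q|^2=\int_0^1\tr\rho_\eta\,\frac{d\eta}\eta .
\]
A general fibre of $h\colon V\to V$ has $2d_n$ points. Pulling back a Gaussian probability density by $h$, we obtain
\begin{equation}\label{eq:degree}
2d_n=\int_V|\det X_q|^2\Big(\frac2{\pi t}\Big)^Me^{-2|h|^2/t}\,dq=\E\,e^{\Theta-D}.
\end{equation}

Let $\mathcal E$ be the event that all singular values of $X_q$ exceed~$\tau$. By the Poincar\'e inequality, $|q_0|^2\le2tM$ with probability $1-o(1)$. Propositions~\ref{prop:good} and~\ref{prop:least} then show that $\Prob(\mathcal E)=1-o(1)$.

We first bound $D$ on $\mathcal E$. Let $\kappa_\eta=\E\tr\rho_\eta(q)/M$ and $\eta_0=M^{-1/10}$. For $\eta\le1$, Proposition~\ref{prop:measure} and Lemma~\ref{lem:rho}(i) give $\kappa_\eta\le\kappa_1\le2t^{-1/3}+\sqrt s\le4t^{-1/3}$. For $\eta\ge\eta_0$, Lemmas~\ref{lem:rho}(iii) and~\ref{lem:factor} give
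\[
\kappa_\eta^2\le t\eta+O_t(\eta^{-1/2}M^{-1/5})\le4t\eta .
\]
Splitting the integral at $\eta=t^{-2}$, we deduce that $\int_{\eta_0}^1\kappa_\eta\,d\eta/\eta=O(t^{-1/3}\log t)$, with an absolute implied constant. On $\mathcal E$, splitting at $\eta=\tau^2/M$ gives
\[
\int_0^{\eta_0}\tr\rho_\eta\,\frac{d\eta}\eta\le1+\log(M/\tau^2)\tr\rho_{\eta_0},
\]
and the right side has mean $O_t(M^{19/20}\log^9M)$. Thus
\[
\E(D\,1_{\mathcal E})\le O(t^{-1/3}\log t)M+o(M).
\]

Next we check that discarding the complement of $\mathcal E$ costs little. Let $p_0=\pi^{-M}e^{-|q|^2}$. Since $F\le|q|^2$, we have $\Theta\le2|q|^2+M\log\pi+p_0/p$. Here $\E(p_0/p)=1$, and $\E|q|^4=O_t(M^2)$ by the Poincar\'e inequality. It follows that $\E(\Theta\,1_{\mathcal E})\ge\E\Theta-o(M)$.

Finally, restrict the expectation in~\eqref{eq:degree} to $\mathcal E$ and apply Jensen's inequality:
\[
\log(2d_n)\ge\log\Prob(\mathcal E)+\E(\Theta-D\mid\mathcal E)\ge M\big(\log2-O(t^{-1/3}\log t)-o(1)\big).
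\]
Letting first $n$ and then $t$ tend to infinity completes the proof.
\end{proof}

\appendix

\section{A covering estimate}

The lemma below was used in Proposition~\ref{prop:good}. Its proof relies only on Section~\ref{sec:pre}, on~\eqref{eq:tropp} and on two classical inequalities. The Powers--St\o rmer inequality says that $\|a^{1/2}-b^{1/2}\|_2^2\le\|a-b\|_1$ for positive $a,b$. Sudakov's inequality \cite[Section~7.4]{Ve} says that a subset of Euclidean space of Gaussian width $\omega$ is covered by $\exp(O(\omega^2/\delta^2))$ balls of radius~$\delta$.

\begin{Lem}\label{lem:cover}
Let $\mathcal C$ be the set of operators $A*B$, where $A$ and $B$ are positive contractions. There is a subset $\mathcal N\subset\mathcal C$ with $e^{O(\eps M)}$ elements such that every element of $\mathcal C$ is within $O(\eps\sqrt M)$ of $\mathcal N$.
\end{Lem}

\begin{proof}
\emph{Step 1: $\mathcal C$ lies near a few small subspaces.} Let $r=\lfloor\eps^{11}n\rfloor$, and let $\Pi$ be the projection onto the multiples of $x^{n-r}$. Its rank $m=\binom{r+2}2$ satisfies $M/m=O(\eps^{-22})$. The operator $\Phi(\Pi)$ kills the multiples of $x^{r+1}$, so its rank is at most $k=(r+1)(n+1)=O(\eps^{11}M)$.

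A random $SU_3$-conjugate of $\Pi$ has mean $m/M$. Computing the variance, we find $N=\lceil M/(m\eps^2)\rceil$ conjugates $\Pi_1,\dots,\Pi_N$ such that $\frac M{mN}\sum\Pi_i$ is within $\eps\sqrt M$ of the identity. By Proposition~\ref{prop:spec}(ii), every $A*B\in\mathcal C$ is within $\eps\sqrt M$ of $\frac M{mN}\sum(A\Pi_i)*B$. Equation~\eqref{eq:iota} and polar decomposition give
\[
(A\Pi_i)*B=\big[\iota^*(\Pi_i^\tp\otimes1)\big](1\otimes B^\tp)\big[(\Pi_i^\tp A^\tp\otimes1)\iota\big]=b_i^{1/2}D_i\,a_i^{1/2},
\]
where $b_i=\Phi(\Pi_i)$, $a_i=\Phi(A\Pi_iA)$ and $D_i$ is a contraction of rank at most~$k$.

The $a_i$ belong to the image $\mathcal A$ under $\Phi$ of the positive contractions of trace at most~$m$. For each $J$, Proposition~\ref{prop:spec}(i) shows that $\mathcal A$ lies within $\sqrt M/J$ of a ball of radius $\sqrt M$ in a space of dimension at most~$J^4$. So, with $\beta=(\eps m/M)^2$, the set $\mathcal A$ contains a $\beta\sqrt M$-net of $\exp(O(\beta^{-5}))$ elements. Replace each $a_i$ by a nearest element $a_i'$ of this net. By the Powers--St\o rmer inequality, $A*B$ is within $2\eps\sqrt M$ of
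\[
\frac M{mN}\sum_ib_i^{1/2}D_i\,(a_i')^{1/2}.
\]
This expression is a linear function of $(D_1,\dots,D_N)$ whose squared Hilbert--Schmidt norm is at most $M^2/N$, and $\sum\|D_i\|_2^2\le Nk$. So its value is within $M\sqrt{k/j}$ of the span $\mathcal L$ of the first $j$ left singular vectors of that linear function. Take $j=\lceil Mk/\eps^2\rceil=O(\eps^9M^2)$.

The space $\mathcal L$ depends only on the $a_i'$, and $N\beta^{-5}$ is bounded by a power of $\log M$. We have thus found $e^{O(\eps M)}$ subspaces $\mathcal L\subset\End V$, of dimension $O(\eps^9M^2)$, such that each element of $\mathcal C$ is within $3\eps\sqrt M$ of one of them.

\emph{Step 2: the projection of $\mathcal C$ to each $\mathcal L$ is small.} Let $(B_\alpha)$ be an orthonormal basis of $\mathcal L$, and let $W_\alpha$ be the symmetric $M^2\times M^2$ matrix of the bilinear form $w(-,-,B_\alpha^*)$. Put $\Psi=\eps^4+\sum W_\alpha^*W_\alpha$. For every contraction $A$, viewed as a vector of length $M^2$, Proposition~\ref{prop:spec}(ii) gives
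\[
\langle A,\Psi A\rangle=\eps^4\|A\|_2^2+\sum_\alpha\|B_\alpha^**A\|_2^2=O(\eps^4M).
\]
The symmetric matrices $W_\alpha'=(\Psi^{-1/2})^\tp W_\alpha\Psi^{-1/2}$ satisfy $\sum (W_\alpha')^*W_\alpha'\le\eps^{-4}$. By~\eqref{eq:tropp}, we have $\E\|\sum g_\alpha W'_\alpha\|=O(\eps^{-5/2})$. Hence
\[
\E\sup_{\|A\|,\|B\|\le1}\Big|\sum_\alpha g_\alpha\,w(A,B,B_\alpha^*)\Big|=O(\eps^4M)\cdot O(\eps^{-5/2})=O(\eps^{3/2}M).
\]
This bounds the Gaussian width of the projection of $\mathcal C$ to $\mathcal L$. By Sudakov's inequality, this projection is covered by $e^{O(\eps M)}$ balls of radius $\eps\sqrt M$.

Together, the two steps cover $\mathcal C$ by $e^{O(\eps M)}$ balls of radius $4\eps\sqrt M$. To obtain $\mathcal N$, choose a point of $\mathcal C$ in each ball that meets~$\mathcal C$.
\end{proof}

\end{document}
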